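\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\upe}[1]{{}^{e}{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\CH}{H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Dao--Se theorem on $F$-abundant modules]
{A short proof of the Dao--Se theorem on $F$-abundant modules}
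\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Se gave conditions under which $\Hom_R(M,L)$ is maximal Cohen--Macaulay for a module $M$ of finite $F$-type and an $F$-abundant module $L$. This note gives a short proof of both forms of their theorem. We show that $\Hom_R(M,L)$ is itself $F$-abundant, and that over a regular local ring $A$ the modules $\Ext^j_A(U,A)$ of an $F$-abundant module $U$ have zero socle. The theorem follows by localizing at one prime. The argument needs neither induction on the dimension nor a finiteness theorem for local cohomology, and it shows that one of the original hypotheses can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a noetherian local ring of characteristic $p>0$ that is reduced and $F$-finite, and all modules are finitely generated. Put $d=\dim R$, and define $\alpha(R)$ by $[k:k^p]=p^{\alpha(R)}$.

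We write $\upe{Y}$ and $F^e(Y)$ for the restriction and the extension of scalars of a module $Y$ along the $e$th power of the Frobenius map, and $Y^*$ for $\Hom_R(Y,R)$. The notation $Y\mid Z$ means that $Y$ is isomorphic to a direct summand of $Z$, and $Y\in\add X$ means that $Y\mid X^{\oplus n}$ for some $n$. The following notions are due to Dao and Se \cite[Definition~1.1]{DS}.

\begin{defn}\label{defn:intro}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For a module $M$ with full support that is free in codimension one, put $M(e)=F^e(M)^{**}$. If there is a module $X$ with $M(e)\in\add X$ for all $e\geqslant0$, then $M$ has \emph{finite $F$-type}, written $M\in\FT(R)$.
\item A pair of modules $(N,L)$ is \emph{abundant} if the set
\[
\{\,b/p^{e\alpha(R)} : b,e\geqslant0 \text{ and } L^{\oplus b}\mid\upe{N}\,\}
\]
is unbounded. A module $L$ is \emph{$F$-abundant} if such an $N$ exists.
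\end{enumerate}
\end{defn}

The main results of \cite{DS} are its Theorems~3.8 and~3.10. They give two sets of conditions on $M\in\FT(R)$ and on a pair $(N,L)$ under which every $\Hom_R(M(e),L)$ is maximal Cohen--Macaulay. They are related to Yao's lemma on $F$-contributors \cite[Lemma~2.2]{Yao}, and to results of Watanabe \cite{Wa} and Patakfalvi--Schwede \cite{PS} on the depth of divisorial ideals. We know of no other proof of them in their full generality.

The proof in \cite{DS} compares the lengths of the local cohomology modules of $\Hom_R(M,L)$ and of $\Hom_R(M(e),N)$. Much of the work, and the hypothesis that $N_P\in\add L_P$ at nonmaximal primes of height at least three, serves to make these lengths finite and bounded in $e$. We count with a length that is finite for every module, so only the depth of $\Hom_R(M(e),L)$ has to be followed. The note contains the following.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
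\item Two independent lemmas. One transfers abundance from $L$ to $\Hom_R(M(e),L)$ (Lemma~\ref{lem:transfer}). The other says that the Ext modules of an $F$-abundant module have zero socle (Lemma~\ref{lem:socle}).
\item A single statement, Theorem~\ref{thm:main}, that contains both theorems of Dao and Se as special cases (Corollary~\ref{cor:DS}). It does not assume that $N_P\in\add L_P$ or that $R$ is $(S_2)$.
\item As a consequence of deleting the first of these hypotheses, a sharp growth criterion for arbitrary pairs $(N,L)$ (Corollary~\ref{cor:growth}).
\end{enumerate}

Several of the ideas are borrowed. The use of Frobenius adjunction is from \cite{DS}, and counting summands of $\upe{N}$ by lengths is from \cite{Yao} and \cite{DS}. The length in Lemma~\ref{lem:socle} is, up to local duality, the additive invariant that Schoutens \cite{Sch} used to construct small Cohen--Macaulay modules in dimension three. Passing to a generic point of the support of an Ext module is a standard device. So is the method of Lemma~\ref{lem:bounded}, for which see \cite[Chapters~1 and~2]{LW}. No result of \cite{DS} is used in the proofs.

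\section{Notation and preliminary results}

\begin{notn}
A module $T$ is $(S_2)$ if $\depth T_P\geqslant\min\{2,\hgt P\}$ for every prime $P$ of $R$. It is maximal Cohen--Macaulay (MCM) if $\depth T\geqslant d$. The zero module has infinite depth. Length is denoted by $\lambda$, and $\m$-adic completion by a hat.
\end{notn}

The functors $\upe{(-)}$ and $F^e$ commute with localization. The functor $\upe{(-)}$ is exact, preserves depth, and multiplies lengths by $p^{e\alpha(R)}$. Besides the Krull--Schmidt theorem over complete local rings, we use the following standard facts.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{f:depth} If $T$ is $(S_2)$, then so is $\Hom_R(Y,T)$ for every $Y$. Moreover, $\Hom_R(C,T)=\Ext^1_R(C,T)=0$ whenever all primes in $\Supp C$ have height at least two \cite[1.2.10 and 1.4.19]{BH}.
\item\label{f:gabber} Every $F$-finite local ring is a quotient of an $F$-finite regular local ring \cite[Remark~13.6]{Ga}.
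\item\label{f:kunz} If $A$ is an $F$-finite regular local ring, then $\upe{A}$ is a free $A$-module \cite{Ku69}. The module $\Hom_A(\upe{A},A)$ is a canonical module of the regular local ring $\upe{A}$, so it is isomorphic to $\upe{A}$ as an $\upe{A}$-module \cite[3.3.7]{BH}.
\item\label{f:AB} For a nonzero module $Y$ over a regular local ring $A$, we have $\dim A-\depth Y=\pd_AY=\max\{j:\Ext^j_A(Y,A)\neq0\}$, by the Auslander--Buchsbaum formula \cite[1.3.3]{BH} and Nakayama's lemma.
\end{enumerate}

\begin{lemma}\label{lem:bounded}
Let $Y\in\add X$ be torsion-free, and suppose that $Y_\q$ is generated by $r$ elements for each minimal prime $\q$ of $R$. Then $Y\mid X^{\oplus r}$.
\end{lemma}

\begin{proof}
Write $\widehat Y\cong\bigoplus Z_i^{\oplus n_i}$, with the $Z_i$ indecomposable and pairwise nonisomorphic. By Krull--Schmidt, $\bigoplus Z_i\mid\widehat X$. Let $Q$ be an associated prime of $Z_i$. Nonzerodivisors of $R$ act injectively on $\widehat Y$, so $Q\cap R$ is a minimal prime of the reduced ring $R$. Hence $\widehat Y_Q$ is generated by $r$ elements. As $(Z_i)_Q\neq0$, this gives $n_i\leqslant r$.

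There are therefore maps $\widehat Y\to\widehat X^{\oplus r}\to\widehat Y$ whose composite is the identity. Since $\Hom$ commutes with completion, they agree modulo $\m$ with maps $Y\to X^{\oplus r}\to Y$. The composite of the latter is surjective by Nakayama's lemma, hence bijective.
\end{proof}

\section{Main results}

\begin{lemma}\label{lem:transfer}
Let $M\in\FT(R)$ and let $N$ be $(S_2)$. There is a module $W$ such that
\[
\Hom_R(M(a),\upe{N})\mid\upe{W}\qquad\text{for all }a,e\geqslant0 .
\]
Consequently, if $(N_P,L_P)$ is abundant for some module $L$ and prime $P$, then so is $(W_P,\Hom_R(M(a),L)_P)$.
\end{lemma}

\begin{proof}
The module $F^a(M)$ is free in codimension one, so the kernel and cokernel of $F^a(M)\to M(a)$ are supported in height at least two. By \ref{f:depth}, $\Hom_R(M(a),T)\cong\Hom_R(F^a(M),T)$ for every $a$ and every $(S_2)$ module $T$. Apply this to $\upe{N}$ and to $N$, and use the adjunction between $F^e$ and $\upe{(-)}$:
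\begin{align*}
\Hom_R(M(a),\upe{N})&\cong\Hom_R(F^a(M),\upe{N})\\
&\cong\upe{\Hom_R(F^{a+e}(M),N)}\cong\upe{\Hom_R(M(a+e),N)}.
\end{align*}
Let $X$ be as in Definition~\ref{defn:intro}, and let $M$ be generated by $r$ elements. Then $F^{a+e}(M)$ is also generated by $r$ elements, and it agrees with the torsion-free module $M(a+e)$ at the minimal primes. So $M(a+e)\mid X^{\oplus r}$ by Lemma~\ref{lem:bounded}, and we may take $W=\Hom_R(X^{\oplus r},N)$.

For the last assertion, apply $\Hom_{R_P}(M(a)_P,-)$ to a splitting $L_P^{\oplus b}\mid\upe{(N_P)}$. This gives $\Hom_R(M(a),L)_P^{\oplus b}\mid\upe{(W_P)}$.
\end{proof}

\begin{lemma}\label{lem:socle}
Let $(A,\n)$ be an $F$-finite regular local ring, and let $(W,U)$ be an abundant pair of $A$-modules. Then $\CH^0_\n(\Ext^j_A(U,A))=0$ for every $j$.
\end{lemma}

\begin{proof}
For an $A$-module $Y$, put $h(Y)=\lambda\bigl(\CH^0_\n(\Ext^j_A(Y,A))\bigr)$. This number is finite, and $h$ is additive on direct sums. Let $G$ be a resolution of $W$ by finite free modules. By \ref{f:kunz}, $\upe{G}$ is a free resolution of $\upe{W}$, and there are isomorphisms of complexes
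\[
\Hom_A(\upe{G},A)\cong\Hom_{\upe{A}}(\upe{G},\Hom_A(\upe{A},A))\cong\upe{\Hom_A(G,A)}.
\]
Thus $\Ext^j_A(\upe{W},A)\cong\upe{\Ext^j_A(W,A)}$. Since $\upe{(-)}$ commutes with $\CH^0_\n$, any splitting $U^{\oplus b}\mid\upe{W}$ gives
\[
b\,h(U)\leqslant h(\upe{W})=p^{e\alpha(A)}\,h(W).
\]
The ratios $b/p^{e\alpha(A)}$ are unbounded, so $h(U)=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be equidimensional, let $M\in\FT(R)$, and let $N$ and $L$ be $(S_2)$. Fix $a\geqslant0$ and put $U=\Hom_R(M(a),L)$. Suppose that for each prime $P$ of height at least three, either $U_P$ is MCM or $(N_P,L_P)$ is abundant. Then $U$ is MCM.
\end{thm}

\begin{proof}
Write $R=A/I$ as in \ref{f:gabber}, and put $c=\dim A-d$. Since $R$ is equidimensional, every minimal prime of $I$ has height $c$. Hence $\dim A_Q-\dim R_P=c$ for every prime $P=Q/I$ of $R$. By \ref{f:AB}, $U_P$ is MCM over $R_P$ if and only if $\Ext^j_A(U,A)_Q=0$ for all $j>c$.

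Suppose that $\Ext^j_A(U,A)\neq0$ for some $j>c$. Let $Q$ be a minimal prime of its support. Then $Q\supseteq I$, and we put $P=Q/I$. The module $U_P$ is not MCM. Since $U$ is $(S_2)$ by \ref{f:depth}, we have $\hgt P\geqslant3$, so $(N_P,L_P)$ is abundant. By Lemma~\ref{lem:transfer}, $(W_P,U_P)$ is abundant over $R_P$, and therefore over $A_Q$, which has the same residue field. But $\Ext^j_{A_Q}(U_P,A_Q)$ is nonzero and has finite length. This contradicts Lemma~\ref{lem:socle}.
\end{proof}

\begin{cor}\label{cor:DS}
Let $R$ be equidimensional, let $M\in\FT(R)$, and let $N$ be $(S_2)$. Then $\Hom_R(M(e),L)$ is MCM for all $e\geqslant0$ in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The pair $(N,L)$ is abundant, and $\Hom_R(M(e),L)_P$ is MCM for all $e\geqslant0$ and all primes $P$ with $3\leqslant\hgt P<d$.
\item The pair $(N_P,L_P)$ is abundant for all primes $P$ with $\hgt P\geqslant3$, and, if $d\leqslant2$, the module $L$ is $(S_2)$.
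\end{enumerate}
\end{cor}

\begin{proof}
In case (1), and in case (2) with $d\geqslant3$, the pair $(N,L)$ is abundant. Then $L$ is a summand of some $\upe{N}$, so it is $(S_2)$. Thus Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\begin{rmk}
Parts (1) and (2) are Theorems~3.8 and~3.10 of \cite{DS}, with two hypotheses removed: that $R$ is $(S_2)$, and that $N_P\in\add L_P$ for $3\leqslant\hgt P<d$. The clause for $d\leqslant2$ in (2) is tacit in \cite{DS}. In those dimensions the other hypotheses say nothing about $L$, while the conclusion for $M=R$ says that $L$ is $(S_2)$.
\end{rmk}

\begin{rmk}
Both proofs use Frobenius adjunction and a presentation of $R$ as a quotient of a Gorenstein ring. The following steps of \cite{DS} are no longer needed.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Grothendieck's finiteness theorem, and the verification that the auxiliary modules $\Hom_R(M(e),N)$ are MCM on the punctured spectrum. The number $h(W)$ is finite whatever the depth of $W$.
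\item The induction on $d$, and with it the separate proofs of the two theorems. We localize once and treat each $a$ by itself.
\item The base change lemma for reflexive hulls and the isomorphism $[M(e)](f)\cong M(e+f)$ \cite[3.6 and 3.7]{DS}. The identity $F^eF^a=F^{a+e}$ suffices.
\item The finiteness of the set of indecomposables in $\add X$, obtained from the theory of projective modules over semilocal rings, and the periodicity of the sequence $M(e)$ \cite[4.3 and 4.4]{DS}. These account for the bound on the lengths in \cite{DS}. Lemma~\ref{lem:bounded} replaces them.
\end{enumerate}
\end{rmk}

\section{A growth criterion for abundant pairs}

The case $N=L$ and $M=R$ of the next result is \cite[Corollary~5.4]{DS}. There the choice $N=L$ makes the hypothesis $N_P\in\add L_P$ automatic.

\begin{cor}\label{cor:growth}
Let $R$ be equidimensional with $d\geqslant3$, and let $N$ be $(S_2)$. Suppose that $L^{\oplus b_e}\mid\upe{N}$ for all $e$, where $b_e/p^{e(\alpha(R)+d-3)}$ is unbounded. Then $\Hom_R(M(a),L)$ is MCM for all $M\in\FT(R)$ and $a\geqslant0$. In particular, $L$ is MCM.
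\end{cor}

\begin{proof}
For every prime $P$ we have $\alpha(R_P)=\alpha(R)+\dim R/P$ by \cite[Proposition~2.3]{Ku76}. If $\hgt P\geqslant3$, this is at most $\alpha(R)+d-3$, so $(N_P,L_P)$ is abundant. Now apply Corollary~\ref{cor:DS}(2). For the last assertion, take $M=R$.
\end{proof}

\begin{rmk}
The rate of growth cannot be lowered. Over a power series ring in $d$ variables with perfect coefficient field, \cite[Example~5.6]{DS} gives an $(S_2)$ module $N=L$ that is not MCM and has $b_e=p^{e(d-3)}$.
\end{rmk}

\end{document}
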